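# Typical Chaos near a High-Dimensional Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos arbitrarily close to quasiperiodic motion is studied analytically for $N$ globally coupled circle maps, with random natural frequencies drawn outside the low-order Arnold tongues. For nonlinearity between about $N^{-1/6}$ and a negative power of $\log N$, the fraction of frequency vectors with positive topological entropy is proved to tend to one. The chaos is toric: there is an ergodic measure of positive entropy for which all but $o(N)$ Lyapunov exponents are negligible compared with the first. It is generated by rare quadruples of resonant oscillators, which are separated from the rest by a normal form valid for every initial condition. Whether this chaos is attracting remains open.

---

Independent oscillators with incommensurate frequencies move quasiperiodically on a torus. How readily a weak interaction turns this motion into chaos is one of the oldest questions in nonlinear dynamics.

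Landau pictured turbulence as quasiperiodic motion with very many frequencies [1]. Ruelle, Takens, and Newhouse showed that arbitrarily small perturbations of such motion can be chaotic [2], and Turaev showed that maps near the identity can reproduce essentially any dynamics after renormalization [3]. These theorems construct special perturbations and assign them no probability. For weakly nonlinear maps of the two-dimensional torus, computations find chaos only for a small fraction of frequencies [4].

Yamagishi and Kaneko [5] took up the question for many frequencies. Simulating $N$ globally coupled circle maps, they found chaos in the invertible regime, with a fraction that grows with $N$ and then levels off. This chaos had $O(N)$ null or nearly null Lyapunov exponents, and they named it toric chaos. Related computations for the Kuramoto model give a positive exponent of order $1/N$, up to a logarithm [6]. Existing proofs of chaos in oscillator networks concern specially chosen couplings or parameters [7]. To our knowledge, neither toric chaos nor chaos for most frequency vectors has been proved in such a model.

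In this Letter, three questions are answered for the model of Ref. [5]. The first is how large the fraction of chaos can be near a torus. We prove that, for chaos in the sense of positive topological entropy, it can tend to one while the nonlinearity tends to zero. The second is how many exponents are nearly null. We prove that the number is $N-o(N)$. The third is where the chaos comes from, and we trace it to groups of four oscillators.

The model is the map $F$ of $\mathbb T^N=(\mathbb R/\mathbb Z)^N$ given by

$$
x_i\mapsto x_i+\Omega_i+\frac a{2\pi}\Big[\sin2\pi x_i+\frac b{N-1}\sum_{j\ne i}\sin2\pi x_j\Big].\tag{1}
$$

It is a diffeomorphism when $a(1+b)<1$. The coupling $b>0$ is arbitrary and fixed.

An oscillator inside an Arnold tongue is locked even without coupling, so we remove the low-order tongues. Let $\|\cdot\|$ be the distance to the nearest integer, and put

$$
L=\log N,\qquad d=L^{-2},\qquad Q=\lceil 9L/\log(1/a)\rceil .
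$$

For a fixed interval $I\subset[0,1/2]$ of positive length, the $\Omega_i$ are drawn independently and uniformly from

$$
I_N=\{\Omega\in I:\ \|q\Omega\|\ge d\ \text{ for }1\le q\le Q\}.\tag{2}
$$

In the range of $a$ considered below, the part of $I$ removed has length at most $2/L$.

**Theorem.** *There is an absolute constant $\omega_0>0$ with the following property. Fix $b>0$ and $I$ with $\inf I<\omega_0$, for example $I=[0,1/2]$. There are $c,C>0$ such that, if $N$ is large and*

$$
N^{-1/6}L^{1/3}\le a\le L^{-4C},\tag{3}
$$

*then the following hold with probability at least $1-e^{-cL^2}$.*

*(i) The topological entropy satisfies $h_{\rm top}(F)\ge ca^8$.*

*(ii) The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_N$ of every ergodic measure satisfy $\sum_i|\lambda_i|\le L^Ca^3$.*

*(iii) There is an ergodic measure $\mu$ with $h_\mu(F)\ge ca^2/N$ and $\lambda_1\ge ca^2/N$.*

The proof is given in the Supplemental Material.

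First, consider the fraction of chaos. Under (3), the map approaches a translation as $N\to\infty$, yet by (i) it is chaotic with probability tending to one. This is a Ruelle–Takens statement in measure, within a fixed model. For a short range of frequencies, nothing needs to be removed: if $a=N^{-\gamma}$ with $0<\gamma<1/6$, then $Q$ is constant, and $I_N=I$ for large $N$ whenever $I$ is a closed subinterval of $(0,1/Q)$.

Next, consider the spectrum. By (ii) and (3), at most $a^{1/2}N$ exponents exceed $a^{9/4}/N$ in modulus. Hence the measure in (iii) satisfies

$$
|\lambda_i|\le c^{-1}a^{1/4}\lambda_1\quad\text{for at least }(1-a^{1/2})N\text{ indices }i .
$$

This is toric chaos with a torus of asymptotically full dimension. The comparison with $\lambda_1$ matters, since all exponents are small when $a$ is small.

Lastly, we describe the mechanism. Call $i$ and $j$ *neighbors*, written $i\sim j$, if $|\Omega_i-\Omega_j|\le a/N$. An oscillator is *isolated* if its only neighbor is itself, and most oscillators are isolated. In suitable global coordinates, $F^N$ becomes

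$$
\phi_i\mapsto\phi_i+N\omega_i+S(\phi)-K_i\sum_{j\sim i}\cos\big(2\pi(\phi_i-\phi_j)+\pi\omega_i\big)+E_i(\phi).\tag{4}
$$

Here $\omega_i\simeq\Omega_i$ and $K_i\simeq a^2b/(8\pi\sin\pi\omega_i)$. The shift $S$ is common to all oscillators, and $E_i$ is of order $a^3$ up to logarithms.

The isolated oscillators produce the nearly null exponents. Four oscillators whose frequencies differ by $O(a^2/N)$ follow a three-dimensional flow, which has a horseshoe for suitable detunings. About $Na^6$ such quadruples occur by chance, which explains the lower limit in (3). The idea that weak chaos resides in rare resonant clusters comes from work on disordered chains [8].

The main difficulty is that entropy concerns infinite times. The other oscillators can align and produce a mean field of order $a$, far larger than the interaction $a^2/N$ within a quadruple. Estimates for typical phases therefore do not suffice. We show instead that the Fourier transform of the mean field over $N$ steps is small along *every* orbit.

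In summary, positive entropy with $N-o(N)$ nearly null exponents is the typical behavior of map (1) in the regime (2)–(3). Three limitations should be stated. The measure $\mu$ is built from a horseshoe and is not shown to attract typical orbits, so there is no conflict with the saturation seen for attractors in Ref. [5]. Its small exponents are not shown to vanish exactly. Finally, the theorem does not cover fixed $a$ as $N\to\infty$, or oscillators inside the tongues.

As for the pictures of Landau and of Ruelle and Takens, both are realized here by the same randomly chosen system. Almost all degrees of freedom are nearly neutral, while a vanishing fraction of them is enough to generate entropy.

---

# Supplemental Material

Throughout, $N$ is large, and $c,C>0$ depend only on $b$ and $I$. We write $A\prec B$, or $A=O_\prec(B)$, for $|A|\le CL^CB$. These constants do not depend on the exponent in the upper limit of (3). We take that exponent so large that every quantity $\prec a^{1/2}$ tends to zero. In particular $Q\le L$.

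Put $e(x)=\exp(2\pi\sqrt{-1}\,x)$ and $\Pi_s=\{\theta\in\mathbb C^N:\max_j|{\rm Im}\,\theta_j|\le s\}$. If $g$ is holomorphic and $|g|\le A$ on $\Pi_s$, then $\sum_j|\partial_jg|\le CA$ on $\Pi_{s-1/2}$, uniformly in $N$. This is Cauchy's estimate along vectors whose entries have modulus at most one.

## S1. Random frequencies are evenly spread but contain resonant quadruples

Fix $\omega_*$ in the interior of $I$, real numbers $\nu_1,\nu_2,\nu_3$, and a small $\epsilon_1>0$. They will be chosen in Secs. S5 and S6, independently of $N$ and $a$.

**Lemma 1.** *With probability at least $1-e^{-cL^2}$:*

*(H1) No interval of length $1/N$ contains more than $L^2$ frequencies.*

*(H2) The number of non-isolated oscillators is $\prec aN$.*

*(H3) There are $n\ge cNa^6$ disjoint quadruples, each with no neighbor outside itself, whose members can be labeled $1,\dots,4$ so that*

$$
|\Omega_4-\omega_*|\le\epsilon_1,\qquad \big|2\pi N(\Omega_4-\Omega_i)/a^2-\nu_i\big|\le\epsilon_1\quad(i=1,2,3).
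$$

*Proof.* The set $I_N$ is obtained from $I$ by removing at most $Q^2$ intervals of total length at most $2dQ\le2/L$. The density of each $\Omega_i$ is therefore bounded. A union bound over $N$ intervals of length $2/N$ shows that (H1) fails with probability at most $N(C/L^2)^{L^2}$.

Call $i$ *late* if it has a neighbor $j<i$. Given the earlier frequencies, this has probability at most $Ca$. By Chernoff's bound, there are at most $2CaN$ late indices, except with probability $e^{-caN}$. Every non-isolated index is a neighbor of a late one, so (H1) gives (H2).

For (H3), choose $cN$ disjoint cells of length $1/N$ in $I_N\cap[\omega_*-\epsilon_1,\omega_*+\epsilon_1]$. Replace the sample by a Poisson process of total intensity $N$, so that the cells are independent. With probability at least $ca^6$, a given cell contains exactly four points, lying in its middle third and having the required differences. Such points have no other neighbors.

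Chernoff's bound gives $cNa^6$ such cells, except with probability $e^{-cNa^6}$. Conditioning on a total of $N$ points multiplies this probability by at most $C\sqrt N$. Finally, $Na^6\ge L^2$. ∎

From now on, the frequencies are fixed and satisfy (H1)–(H3).

## S2. Each oscillator is a rotation driven by the mean field

Put $\alpha=a\big(1-\frac b{N-1}\big)$, $\beta=\frac{bN}{N-1-b}$, and $f(x)=\frac\alpha{2\pi}\sin2\pi x$. Then (1) reads

$$
x_i\mapsto x_i+\Omega_i+f(x_i)+\frac\beta N\sum_{j=1}^Nf(x_j).
$$

We first apply a truncated form of Arnold's linearization of circle maps. For $g=\sum g_ke(k\theta)$, let $|g|_R=\sum|g_k|R^{|k|}$, which is a Banach algebra norm. Let $P$ be the projection onto the modes $0<|k|\le Q$, and let $Dg=g(\cdot+\omega)-g$.

Take a complex $\omega$ within $d/(2Q)$ of $I_N$. Then $|e(k\omega)-1|\ge d$ for $0<|k|\le Q$, so $D^{-1}P$ has norm at most $1/d$. On the ball $|\eta|_R\le1$, the map $\eta\mapsto f\circ({\rm id}+\eta)$ has size and Lipschitz constant at most $CaR$. For $R=a^{-1/2}$, the equation

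$$
\eta=D^{-1}P\,\big[f\circ({\rm id}+\eta)\big]
$$

is therefore solved by contraction. The solution is holomorphic in $\omega$ and real for real $\omega$.

Let $\chi={\rm id}+\eta$, and let $m(\omega)$ be the mean of $f\circ\chi$. Then $f\circ\chi=m+D\eta+r$, where $r$ contains only modes $|k|>Q$. Equivalently,

$$
\chi(\theta)+\omega-m+f(\chi(\theta))=\chi(\theta+\omega)+r(\theta).\tag{S1}
$$

Now use the weaker norm $|\cdot|_0=|\cdot|_{R_0}$ with $R_0=e^{8\pi}$. We obtain successively

$$
|f\circ\chi|_0\le Ca,\qquad|\eta|_0\prec a,\qquad|f\circ\chi-f|_0\prec a^2,\qquad|\eta-D^{-1}f|_0\prec a^2,
$$

where $D^{-1}f=-\alpha\cos(2\pi\theta-\pi\omega)/(4\pi\sin\pi\omega)$. The tail satisfies

$$
|r|_0\le(R_0a^{1/2})^Q\le a^{Q/3}\le N^{-3}.
$$

Moreover $m\prec a^2$. By Cauchy's estimate, $m'\prec a^2$ within $d/(4Q)$ of $I_N$.

A second contraction gives real numbers $\omega_i=\Omega_i+O_\prec(a^2)$ such that

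$$
\omega_i=\Omega_i+m(\omega_i)+\frac\beta N\sum_jm(\omega_j).
$$

They satisfy

$$
\omega_i-\omega_j=(1+O_\prec(a^2))(\Omega_i-\Omega_j).\tag{S2}
$$

This follows from the bound on $m'$ if $|\Omega_i-\Omega_j|\le d/(8Q)$, and from the bound on $m$ otherwise.

Let $\chi_i,r_i$ correspond to $\omega_i$, and set $x_i=\chi_i(\theta_i)$. By (S1), the image of $x_i$ is $\chi_i(\theta_i+\omega_i)+r_i(\theta_i)+H$, where

$$
H=\frac\beta N\sum_jY_j(\theta_j),\qquad Y_j=f\circ\chi_j-m(\omega_j).
$$

Since $\eta$ has degree at most $Q$, its first two derivatives are $\prec a$. Taylor expansion of $\chi_i^{-1}$ gives, on $\Pi_2$,

$$
\theta_i\mapsto\theta_i+\omega_i+H+Hz_i(\theta_i)+\mathcal R_i,\qquad \mathcal R_i\prec a|H|^2+N^{-3},\tag{S3}
$$

with $z_i(\theta)=1/\chi_i'(\theta+\omega_i)-1$. The functions $Y_j$ have mean zero, and

$$
|Y_j|_0,\ |z_i|_0\prec a,\qquad|Y_j-f|_0,\ |z_i-z_i^{(1)}|_0\prec a^2,\tag{S4}
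$$

where

$$
z_i^{(1)}(\theta)=-\frac{\alpha\sin(2\pi\theta+\pi\omega_i)}{2\sin\pi\omega_i}.
$$

## S3. The mean field has a small Fourier transform along every orbit

Define $g_i(\theta)=z_i^{(1)}(\theta_i)\,\frac\beta N\sum_jf(\theta_j)$.

**Lemma 2.** *For all $\theta\in\Pi_1$, the $N$th iterate of (S3) is*

$$
\theta_i(N)=\theta_i+N\omega_i+S(\theta)+\sum_{t=0}^{N-1}g_i(\theta+t\omega)+O_\prec(a^3).
$$

*Here $S\prec a$ is holomorphic and independent of $i$, and the sum over $t$ is $\prec a^2$.*

*Proof.* **Two norms.** For a sequence $u$ on $\{0,\dots,N-1\}$, let $\hat u(\xi)=\sum_tu(t)e(-\xi t)$. Put

$$
\psi(\xi)=\min\Big(N,\frac1{2\|\xi\|}\Big),\qquad\ell=\int_0^1\psi=1+L,
$$

$$
\|u\|_*=\sup|\hat u|,\qquad\|u\|_\psi=4\ell\sup\frac{|\hat u|}{\psi}.
$$

The transform of the indicator of any interval is bounded by $\psi$. In particular $\|1\|_\psi\le4\ell$.

In the convolution $\psi*\psi(\xi)$, one of the two arguments is at distance at least $\|\xi\|/2$ from the integers. Hence $\psi*\psi\le4\ell\psi$. For pointwise products this gives

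$$
\|uv\|_\psi\le\|u\|_\psi\|v\|_\psi,\qquad\|uv\|_*\le\|u\|_\psi\|v\|_*,\qquad\sup|u|\le\|u\|_\psi .\tag{S5}
$$

Multiplication by $e(\xi_0t)$ preserves $\|\cdot\|_*$.

For the partial sums $U(t)=\sum_{s<t}u(s)$, Parseval's identity gives $|U(t)|\le\ell\|u\|_*$, so $|\hat U|\le N\ell\|u\|_*$. Also,

$$
(1-e(-\xi))\hat U(\xi)=e(-\xi)\hat u(\xi)-e(-N\xi)\hat u(0),
$$

so $|\hat U(\xi)|\le\|u\|_*/(2\|\xi\|)$. Together these give

$$
\|U\|_\psi\le4\ell^2\|u\|_*.\tag{S6}
$$

By (H1) and (S2), any arc of length $1/N$ contains $\prec|k|$ of the points $k\omega_j$, for $k\neq0$. Summing over arcs,

$$
\frac1N\sum_j\psi(\xi-k\omega_j)\prec|k|\qquad\text{for all }\xi\text{ and }k\ne0.\tag{S7}
$$

**An a priori bound.** Take any sequences $\delta_j$ with $\|\delta_j\|_\psi\le1$, and put $\theta_j(t)=\theta_j+t\omega_j+\delta_j(t)$. This path lies in $\Pi_2$, and along it

$$
H(t)=\frac\beta N\sum_j\sum_{k\ne0}Y_{j,k}\,e(k\theta_j)\,e(k\omega_jt)\,e(k\delta_j(t)).\tag{S8}
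$$

We have $Y_{j,k}\prec ae^{-8\pi|k|}$ and $|e(k\theta_j)|\le e^{2\pi|k|}$. By (S5), $\|e(k\delta_j)\|_\psi\prec e^{2\pi|k|}$. Thus (S7) yields

$$
\|H\|_*\prec a .
$$

Expanding $z_i$ in the same way and using (S5), we get $\|Hz_i(\theta_i(\cdot))\|_*\prec a^2$. By Parseval's identity $\sum_t|H(t)|^2\le\|H\|_*^2$, so

$$
\|\mathcal R_i\|_*\le\sum_t|\mathcal R_i(t)|\prec a^3+N^{-2}\prec a^3 .
$$

Let $\tilde\delta_i$ be the sequence of partial sums of $H+Hz_i+\mathcal R_i$. By (S6), $\|\tilde\delta_i\|_\psi\prec a$. Hence the map $\delta\mapsto\tilde\delta$ preserves the set $\max_j\|\delta_j\|_\psi\le1$.

Iterate this map starting from $\delta=0$. Its $k$th iterate agrees with the true orbit for $t\le k$, because $\tilde\delta(t)$ depends only on earlier times. The true orbit therefore satisfies all the bounds above, and $\|\delta_j\|_\psi\prec a$.

**The leading term.** It follows that $\|e(k\delta_j)-1\|_\psi\prec a|k|e^{2\pi|k|}$. Put $H^{(1)}(t)=\frac\beta N\sum_jf(\theta_j+t\omega_j)$. Applying (S4) and (S7) to (S8) gives

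$$
\|H-H^{(1)}\|_*\prec a^2 .
$$

Similarly, multiplication by $z_i(\theta_i(t))-z_i^{(1)}(\theta_i+t\omega_i)$ has operator norm $\prec a^2$ for $\|\cdot\|_*$. Therefore

$$
\sum_tH(t)z_i(\theta_i(t))=\sum_tH^{(1)}(t)\,z_i^{(1)}(\theta_i+t\omega_i)+O_\prec(a^3),
$$

and both sums are $\prec a^2$. Summing (S3) over $t$ proves the lemma, with $S=\sum_tH(t)$. ∎

## S4. Only neighbors interact, and the exponents accumulate at zero

**Lemma 3.** *There are analytic coordinates $\phi$ on $\mathbb T^N$ in which $G=F^N$ has the form (4), with $K_i=\beta\alpha^2/(8\pi\sin\pi\omega_i)$ and*

$$
|S|+\sum_j|\partial_jS|\prec a,\qquad|E_i|+\sum_j|\partial_jE_i|\prec a^3 .
$$

*Proof.* We have $K_i\prec a^2$ and

$$
g_i=\frac{K_i}N\sum_j\Big[\cos\big(2\pi(\theta_i+\theta_j)+\pi\omega_i\big)-\cos\big(2\pi(\theta_i-\theta_j)+\pi\omega_i\big)\Big].
$$

Let $g_i^{\rm res}$ consist of the difference terms with $j\sim i$. Each remaining term is a coboundary over $\theta\mapsto\theta+\omega$, with divisor $2\sin\pi(\omega_i\pm\omega_j)$. Thus

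$$
g_i-g_i^{\rm res}=W_i(\theta+\omega)-W_i(\theta),\qquad W_i=W_i^++W_i^-,
$$

where $W^+$ comes from the sums and $W^-$ from the differences.

Definition (2), with $q=1,2$, gives $\|\omega_i+\omega_j\|\ge d/2$. By (H1) and (S2), $\sum_{j\not\sim i}|\omega_i-\omega_j|^{-1}\prec N/a$. Hence $W_i^+\prec a^2$ and $W_i^-\prec a$ on $\Pi_3$.

Put $\phi=\theta-W(\theta)$. By Cauchy's estimate this is a diffeomorphism of $\mathbb T^N$, and its inverse maps $\Pi_{1/2}$ into $\Pi_1$.

Lemma 2 gives $\theta_j(N)=\theta_j+N\omega_j+S+O_\prec(a^2)$. The function $W^-$ is unchanged by a common shift of all phases. Therefore

$$
W_i(\theta(N))-W_i(\theta+N\omega)\prec a\cdot a^2+a^2\cdot a,
$$

where the first term comes from $W^-$ and the second from $W^+$. The nonresonant sum telescopes, leaving

$$
\phi_i(N)=\phi_i+N\omega_i+S+\sum_tg_i^{\rm res}(\theta+t\omega)+O_\prec(a^3).
$$

For neighbors, $N|\omega_i-\omega_j|\le2a$. Also $\phi-\theta\prec a$, and each index has at most $L^2$ neighbors. The last sum thus equals $Ng_i^{\rm res}(\phi)+O_\prec(a^3)$, which gives (4). The bounds on the derivatives follow from Cauchy's estimate. ∎

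*Proof of Theorem (ii).* Choose an isolated index $o$, and use the coordinates $\phi_o$ and $\phi_i-\phi_o$ for $i\ne o$. The shift $S$ then appears only in the equation for $\phi_o$.

Write $DG={\rm Id}+B$ in these coordinates, and let $\varrho_i=\sup\sum_j|B_{ij}|$. By Lemma 3,

$$
\varrho_o\prec a,\qquad\varrho_i\prec a^3\ \ (i\ne o\text{ isolated}),\qquad\varrho_i\prec a^2\ \ (\text{otherwise}).
$$

By (H2), $\sum_i\varrho_i\prec Na^3$.

For any matrix $M$ and any set $J$ of $k$ rows, expansion of the determinants gives

$$
\sum_{|J'|=k}|\det M_{JJ'}|\le\prod_{i\in J}\sum_j|M_{ij}| .
$$

Hence every exterior power of $DG$ has maximum-row-sum norm at most $\exp\sum_i\varrho_i$. The positive exponents of $G$ therefore sum to at most $\sum_i\varrho_i$.

The $i$th row of $({\rm Id}+B)^{-1}-{\rm Id}=-B({\rm Id}+B)^{-1}$ has absolute sum at most $2\varrho_i$. The same argument then bounds the negative exponents by $2\sum_i\varrho_i$ in total. Since the exponents of $F$ are those of $G$ divided by $N$, we obtain $\sum_i|\lambda_i|\prec a^3$. ∎

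## S5. Four resonant oscillators have a horseshoe

On $(\mathbb R/2\pi\mathbb Z)^4$ modulo common shifts, consider the three-dimensional vector field

$$
X_i(y)=\nu_i+\frac b{4\sin\pi\omega_*}\sum_{j=1}^4\cos(y_i-y_j-\pi\omega_*),\qquad\nu_4=0 .
$$

By a *horseshoe* we mean a compact hyperbolic set without equilibria whose return map to a cross-section is conjugate to the full shift on two symbols. Horseshoes persist under $C^1$-small perturbations of the vector field.

**Lemma 4.** *There is $\omega_0>0$ such that, for every $\omega_*\in(0,\omega_0)$ and $b>0$, the field $X$ has a horseshoe for some $\nu_1,\nu_2,\nu_3$.*

*Proof.* We rescale to the Michelson equation

$$
x'''+x'+x^2/2=c_0^2,
$$

following the approach to nilpotent singularities in Ref. [9].

Wilczak proved, with computer assistance, that for some $c_0>0$ this equation has orbits homoclinic to its equilibria $x=\pm\sqrt2c_0$ [10]. The eigenvalues there solve $\lambda^3+\lambda\pm\sqrt2c_0=0$. One is real and nonzero, and the other two are nonreal, with real part $-1/2$ times the real one. Shilnikov's theorem [11] states that a loop to a saddle-focus is accompanied by a horseshoe when the complex pair is closer to the imaginary axis than the real eigenvalue. The Michelson equation therefore has a horseshoe.

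Take $u=(y_1-y_2)/2$, $v=(y_3-y_4)/2$, and $w=(y_1+y_2-y_3-y_4)/2$ as local coordinates, and put $r=\tan\pi\omega_*$. After division by $b/(2r)$, the field $X$ becomes

$$
\begin{aligned}
u'&=A_1+\sin u\,[\,r\cos u+\cos v\,(r\cos w-\sin w)\,],\\
v'&=A_2+\sin v\,[\,r\cos v+\cos u\,(r\cos w+\sin w)\,],\\
w'&=A_3+\cos^2u-\cos^2v+2r\cos u\cos v\sin w .
\end{aligned}
$$

The constants $A_i$ can be chosen freely through the $\nu_i$.

For a constant $\kappa$, substitute

$$
u=r+r^3U,\qquad v=\frac\pi2-r^2V,\qquad w=\kappa r+r^3Z,
$$

and let a dot denote the derivative with respect to $r$ times the time. Choose the $A_i$ so that the new field equals $(0,0,A)$ at the origin. Up to errors $O(r^2)$ in $C^1$ on compact sets,

$$
\dot U=U+(1-\kappa)V,\qquad\dot V=-V-Z,\qquad\dot Z=A-2U-V^2+2\kappa V .\tag{S9}
$$

For (S9), the variables $(V,\dot V,\ddot V)$ are global coordinates, and

$$
\ddot V+\dot V=-A+2U+V^2-2\kappa V .
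$$

Differentiating this equation and subtracting it from its derivative gives

$$
\dddot V=(1-2\kappa+2V)\dot V+A+1-(V-1)^2 .
$$

Now take $\kappa=(3+\varepsilon^2)/2$, $A+1=\varepsilon^6c_0^2/2$, and $V=1+\varepsilon^3x/2$, and multiply the time by $\varepsilon$. The result is

$$
x'''+x'+x^2/2=c_0^2+\varepsilon xx' .
$$

Fix $\varepsilon$ so small that the horseshoe persists. It then also persists under the $O(r^2)$ errors, for all sufficiently small $r$. ∎

We fix $\omega_*<\omega_0$ in the interior of $I$, and take the $\nu_i$ from Lemma 4.

## S6. The horseshoes survive in the full system

The error in (4) depends on all the other oscillators, so the usual persistence theorem does not apply to a quadruple. We use instead a topological exit argument of Ważewski type, as in the method of covering relations [12].

**Tubes.** Let $\Lambda$ be the horseshoe of $X$. Its cross-section can be taken to be two disjoint discs, labeled $0$ and $1$, whose boundaries miss $\Lambda$. Let $\tau$ bound the return times. The *itinerary* of a path is the sequence of labels of the discs that it crosses.

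Along an orbit $z(\sigma)$ in $\Lambda$, choose unstable and stable vectors $e^u,e^s$ of unit length in an adapted metric. They satisfy

$$
DX\,e^u=\frac{de^u}{d\sigma}+\lambda^ue^u,\qquad DX\,e^s=\frac{de^s}{d\sigma}-\lambda^se^s,\qquad\lambda^u(\sigma),\lambda^s(\sigma)\ge c .
$$

Use $y=z(\sigma)+pe^u+qe^s$ as coordinates near the orbit, lifting paths by continuity. These coordinates are uniformly $C^1$ over all orbits in $\Lambda$.

Call a piecewise smooth path *admissible* if $|y'-X(y)|\le\rho^2$. In the *tube* $|p|,|q|\le\rho$, Taylor expansion shows that an admissible path obeys

$$
\sigma'=1+O(\rho^2),\qquad p'=\lambda^up+O(\rho^2),\qquad q'=-\lambda^sq+O(\rho^2).
$$

Fix $\rho$ small. An admissible path then has $\sigma'\ge1/2$, and it can leave the tube only through $|p|=\rho$, which it crosses transversally. While in the tube, it crosses the discs transversally and has the itinerary of $z$. By this transversality, two such paths that start away from the discs and stay within a fixed small distance of each other have the same itinerary, except possibly for the last symbol.

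Fix $z_*\in\Lambda$ away from the discs, and let $\Gamma(\zeta)=z_*+\zeta e^u$ for $|\zeta|\le2\rho$. For every orbit starting close enough to $z_*$, this segment lies in $|q|<\rho$, with its ends in $p<-\rho$ and $p>\rho$. Such orbits realize every itinerary consisting of a fixed finite prefix followed by arbitrary symbols.

**Quadruples follow admissible paths.** For a quadruple from (H3), put $y_i=-2\pi\phi_i$, modulo common shifts. By Lemma 3 and (S2), one step of $G$ changes $y$ by

$$
a^2\,[X(y)+O(\epsilon_1)+o(1)],
$$

uniformly in all $N$ phases. Assign the duration $a^2$ to each step and interpolate linearly. For $\epsilon_1$ small and $N$ large, the resulting path is admissible, and it depends continuously on the initial point in $\mathbb T^N$.

*Proof of Theorem (i).* Consider $T$ steps of $G$, with $T$ large, and put $k=\lfloor a^2T/(3\tau)\rfloor$. A path that stays in a tube for the time $a^2T$ makes at least $a^2T/(2\tau)-O(1)$ crossings. It therefore reads the prefix and more than $k$ further symbols.

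Assign to each of the $n$ quadruples a binary word of length $k$, and an orbit in $\Lambda$ that follows this word after the prefix. For $\zeta\in[-2\rho,2\rho]^n$, start the $l$th quadruple at $\Gamma(\zeta_l)$, keeping the remaining phases fixed.

Define $\Phi_l(\zeta)=\pm\rho$ if the $l$th path starts beyond, or reaches, the face $p=\pm\rho$ of its tube by the time $a^2T$; the first such event determines the sign. Otherwise let $\Phi_l(\zeta)$ be its final coordinate $p$. Transversal exit makes $\Phi_l$ continuous, and $\Phi_l=\pm\rho$ on the faces $\zeta_l=\pm2\rho$.

By the Poincaré–Miranda theorem, the $\Phi_l$ have a common zero. At this zero, all $n$ quadruples follow their assigned words. Different assignments give orbit segments separated by a distance independent of $T$. There are $2^{nk}$ assignments, so

$$
h_{\rm top}(F)=\frac{h_{\rm top}(G)}N\ge\frac{na^2\log2}{3\tau N}\ge ca^8 .\qquad∎
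$$

*Proof of Theorem (iii).* We need one measure that has both positive entropy and a large exponent. There is a uniquely ergodic subshift $\Xi\subset\{0,1\}^{\mathbb Z}$ with topological entropy $h_0>0$ [13]. It has at least $e^{h_0k}$ words of length $k$, and its unique invariant measure has entropy $h_0$.

Apply the construction above to a single quadruple, using only orbits whose itineraries after the prefix come from $\Xi$. For each word of length $k$ in $\Xi$, there is an open interval of $\zeta$ on which $|\Phi_1|<\rho$, with values $-\rho$ and $\rho$ at its ends. Different words give disjoint intervals, so one of them has length at most $4\rho e^{-h_0k}$.

On that interval, $\Phi_1$ is a tube coordinate of the $T$th iterate. The mean value theorem gives an initial point $\phi^{(T)}$, whose path stays in the tube for $T$ steps, with

$$
\|DG^T(\phi^{(T)})\|\ge c'e^{h_0k},
$$

where $c'>0$ is independent of $T$.

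Let $\bar\mu$ be a limit point of the measures $T^{-1}\sum_{t<T}\delta_{G^t\phi^{(T)}}$. It is $G$-invariant. Splitting $DG^T$ into blocks of length $j$ and averaging over the $j$ possible offsets gives

$$
\frac1j\int\log\|DG^j\|\,d\bar\mu\ge\frac{h_0a^2}{3\tau}\qquad\text{for every }j .
$$

By the subadditive ergodic theorem, some ergodic component $\mu_G$, carried by the support of $\bar\mu$, has first exponent at least $h_0a^2/(3\tau)$.

Every point of this support is a limit of points $G^t\phi^{(T)}$ with $t\to\infty$ and $T-t\to\infty$. Its quadruple therefore crosses the discs transversally for all past and future time, at intervals of at most $3\tau$, and its itinerary lies in $\Xi$.

These crossings define a cross-section for the suspension of $(G,\mu_G)$ with constant roof $a^2$. The return map has $\Xi$ as a factor, so by unique ergodicity its entropy is at least $h_0$. Abramov's formula gives

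$$
h_{\mu_G}(G)\ge\frac{h_0a^2}{3\tau}.
$$

Finally, $\mu=N^{-1}\sum_{j<N}F^j_*\mu_G$ is ergodic for $F$. Its entropy and exponents are those of $(G,\mu_G)$ divided by $N$, which proves (iii). ∎

## References

[1] L. D. Landau and E. M. Lifshitz, *Fluid Mechanics* (Pergamon, 1959).

[2] D. Ruelle and F. Takens, Commun. Math. Phys. **20**, 167 (1971); S. Newhouse, D. Ruelle, and F. Takens, *ibid.* **64**, 35 (1978).

[3] D. Turaev, Commun. Math. Phys. **335**, 1235 (2015).

[4] C. Grebogi, E. Ott, and J. A. Yorke, Physica D **15**, 354 (1985); C. Baesens, J. Guckenheimer, S. Kim, and R. S. MacKay, *ibid.* **49**, 387 (1991); E. Sander and J. D. Meiss, arXiv:2407.12039.

[5] J. F. Yamagishi and K. Kaneko, *Chaos on a High-Dimensional Torus*, arXiv:1908.06617.

[6] O. V. Popovych, Y. L. Maistrenko, and P. A. Tass, Phys. Rev. E **71**, 065201(R) (2005); M. Carlu, F. Ginelli, and A. Politi, arXiv:1710.03966.

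[7] E. Karatetskaia, A. Kazakov, K. Safonov, and D. Turaev, arXiv:2408.06435; E. Nijholt, T. Pereira, F. C. Queiroz, and D. Turaev, arXiv:2308.10472.

[8] V. Oganesyan, A. Pal, and D. A. Huse, Phys. Rev. B **80**, 115104 (2009); D. M. Basko, Ann. Phys. **326**, 1577 (2011).

[9] S. Ibáñez and J. A. Rodríguez, J. Differential Equations **208**, 147 (2005); F. Drubi, S. Ibáñez, and J. A. Rodríguez, *ibid.* **239**, 371 (2007).

[10] D. Wilczak, Found. Comput. Math. **6**, 495 (2006).

[11] L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965); Math. USSR Sb. **10**, 91 (1970).

[12] P. Zgliczyński and M. Gidea, J. Differential Equations **202**, 32 (2004).

[13] F. Hahn and Y. Katznelson, Trans. Amer. Math. Soc. **126**, 335 (1967); C. Grillenberger, Z. Wahrsch. Verw. Gebiete **25**, 323 (1973).
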